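\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The one-dimensional self-attractive polymer\\ is ballistic up to its collapse transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider simple random walk on $\Z$, penalized with strength $\beta$ for its self-intersections and rewarded with strength $\gamma$ for its self-contacts. We prove that the endpoint has a positive speed and Gaussian fluctuations for all $0\le\gamma<\beta$. This settles a problem of van der Hofstad and Klenke, who treated $\gamma\le\beta-\frac12\log2$ and proved collapse for $\gamma>\beta$.

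Our result holds for every superstable pair potential of finite range, and we construct the corresponding polymer of infinite length. We also locate the transition for all summable potentials, and we show that ballistic behavior can fail if steps of size two are allowed.
\end{abstract}

\section{Introduction and statement of the results}

A polymer in a poor solvent can be described by a random walk whose points repel each other when they coincide, and attract each other when they are close. In this article, a \emph{path} of length $|\omega|=n$ is a sequence $\omega=(\omega_0,\dots,\omega_n)$ of integers with $\omega_0=0$ and steps $\pm1$. Its local time at $x$ is $\ell_\omega(x)=\#\{i:\omega_i=x\}$. Given an even and summable function $V:\Z\to\mathbb R$, we set
\[
H(f)=\sum_{x,y\in\Z}V(x-y)f(x)f(y),\qquad
w(\omega)=e^{-H(\ell_\omega)},\qquad Z_n=\sum_{|\omega|=n}w(\omega).
\]
The polymer measure on paths of length $n$ is $\Q_n=w/Z_n$. We write $X$ for the canonical process, $(\mathcal F_s)$ for its filtration and $\|\cdot\|$ for the $\ell^2$ norm. The letters $c,C$ denote positive constants, which may depend on $V$ and vary from line to line.

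The main example is the model of van der Hofstad and Klenke \cite{HK}, in which $V(0)=\beta$, $V(\pm1)=-\gamma/2\le0$ and $V=0$ elsewhere. Then
\begin{equation}\label{model}
H(f)=(\beta-\gamma)\|f\|^2+\frac\gamma2\sum_x\bigl(f(x+1)-f(x)\bigr)^2 .
\end{equation}

For $\gamma=0$, this is the Domb--Joyce model. Greven and den Hollander \cite{GH} proved that $|X_n|/n$ tends to a positive constant, and K\"onig \cite{Ko} obtained the central limit theorem. Similar results are known for the walk in continuous time \cite{Liu} and for the Brownian analog, the Edwards model \cite{HHK97}. For the latter, Najnudel \cite{Na} constructed the polymer of infinite length.

For $\gamma>\beta$, the polymer collapses on a bounded number of sites \cite{HK}. For $\gamma=\beta$, van der Hofstad, Klenke and K\"onig \cite{HKK} showed that it lives on the scale $\sqrt n(\log n)^{-1/4}$.

For $0<\gamma<\beta$, the number of visited sites is of order $n$ \cite{HK}. This does not determine the position of the endpoint, since the path may be folded like a hairpin. The law of large numbers and the central limit theorem for $|X_n|$ are proven in \cite{HK} for $\gamma\le\beta-\frac12\log2$, and the remaining range is stated there as an open problem. Note that this condition allows no attraction at all if $\beta\le\frac12\log 2$. The only further progress that we know of is an approximate law of large numbers in a weak interaction limit \cite[Section 2.2]{HHK03}, where the existence of the speed is again left open.

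We solve this problem in a more general setting. For a finitely supported $u:\Z\to\mathbb R_+$, let $\bar u(x)=\frac12(u(x-1)+u(x))$. If $u_\omega(x)$ is the number of crossings of the edge $\{x,x+1\}$ by a path ending at $b$, then
\begin{equation}\label{edges}
\ell_\omega=\bar u_\omega+\tfrac12(\delta_0+\delta_b).
\end{equation}
We define
\[
\kappa=\kappa(V)=\inf_{u\ge0,\ u\neq0}\frac{H(\bar u)}{\|\bar u\|^2}.
\]
The condition $\kappa>0$ is a weak form of Ruelle's superstability. For the model \eqref{model}, one has $\kappa=\beta-\gamma$, the infimum being approached by indicators of long intervals.

\begin{theorem}\label{main}
Assume that $V$ has finite support and that $\kappa>0$. There exist $z,K,\sigma>0$ and $\theta\in(0,1)$ such that $z^nZ_n=K+O(e^{-cn})$ and such that, under $\Q_n$,
\begin{equation}\label{clt}
\left(\frac{|X_{\lfloor nt\rfloor}|-\theta nt}{\sigma\sqrt n}\right)_{0\le t\le1}
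\end{equation}
converges in law to a standard Brownian motion. Among potentials supported in a given finite set, $z$, $\theta$ and $\sigma$ are real-analytic functions of $V$ on $\{\kappa>0\}$.

In particular, all this holds for the model \eqref{model} whenever $0\le\gamma<\beta$.
\end{theorem}

The next result is the lattice counterpart, with attraction, of the construction in \cite{Na} and of the behavior conjectured there for the limit measure.

\begin{theorem}\label{infinite}
Under the same assumptions, there exists a probability measure $\Q$ on infinite paths such that, for all $s\le n$ and $\Lambda\in\mathcal F_s$,
\[
|\Q_n(\Lambda)-\Q(\Lambda)|\le Ce^{-c(n-s)}.
\]
Under $\Q$, $X_n/n$ converges almost surely to $\theta$ or $-\theta$, each with probability $1/2$, and \eqref{clt} converges in law to a standard Brownian motion.
\end{theorem}

The sign of $\kappa$ also determines the phase when the range of $V$ is infinite. (We do not study the boundary case $\kappa=0$.) Let $\Delta_n=\max_{i\le n}X_i-\min_{i\le n}X_i$.

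\begin{theorem}\label{long}
Let $V$ be even and summable, and let $\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\kappa>0$, then $\Q_n(\Delta_n-|X_n|\ge\eps n)$ decays exponentially in $n$, and so does $\Q_n(|X_n|\le cn)$ for some $c>0$.
\item[(ii)] If $\kappa<0$, then $\Q_n(\Delta_n\ge\eps n)\to0$.
\end{enumerate}
\end{theorem}

Hairpins are a real obstacle, as a small change of the walk shows. For $\gamma=0$, the walk in the next statement is ballistic by \cite{Ko}.

\begin{theorem}\label{fold}
In the model \eqref{model}, allow the steps $\pm1$ and $\pm2$, with a priori weights $t>0$ and $1$ respectively. Assume that $t$, $e^{-\gamma/2}$ and $e^{-(\beta-\gamma)}$ are at most $8^{-4}$. Then the path visits at least $n/2$ sites with probability tending to one, but $\Q_n(|X_n|\ge k)\le C2^{-k/2}$ for all $n$ and $k$.
\end{theorem}

To state the estimate behind Theorems \ref{main} and \ref{infinite}, we need some terminology. Let $R\ge2$ be an integer such that $V(x)=0$ for $|x|\ge R$, and consider paths with nonnegative endpoint. A \emph{gate} is a block of $R$ consecutive edges of $\Z$, each of which is crossed exactly once. A gate is traversed in $R$ consecutive steps, and two gates may overlap. A path is called:
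\begin{itemize}
\item a \emph{head} if it has exactly one gate, traversed in its last $R$ steps;
\item a \emph{tail} if it has exactly one gate, traversed in its first $R$ steps;
\item a \emph{link} if it has exactly two gates, one traversed in its first $R$ steps and the other in its last $R$ steps.
\end{itemize}
Let $w_0$ be the weight of the straight path $(0,1,\dots,R)$.

\begin{proposition}\label{key}
If $V$ has finite support and $\kappa>0$, one can choose $R$ as above, $z>0$ and $\eta>0$ such that
\begin{equation}\label{norm}
\sum_{\pi\ \mathrm{link}}z^{|\pi|-R}\,\frac{w(\pi)}{w_0}=1
\end{equation}
and
\begin{equation}\label{gap}
\sum_{\omega}z^{|\omega|}\,w(\omega)\,e^{\eta\|\ell_\omega\|^2}<\infty,
\end{equation}
where the last sum runs over the paths with nonnegative endpoint and at most two gates.
\end{proposition}

Our strategy is taken from \cite{Na}, which builds on \cite{HHK97}. By a Ray--Knight theorem, the local times form a Markov process in the space variable. This process has one transition mechanism between the two ends of the path, and another one on the two \emph{overhangs} beyond them. If the weighted transition operator of the overhangs has a strictly smaller spectral radius than the middle one, the partition function is asymptotically exponential and the measures converge. In \cite{Na}, this gap is a numerical inequality between a Sturm--Liouville eigenvalue and a multiple of the first zero of the Airy function. On the lattice, transfer matrices of this kind go back to \cite{GH,Ko,HK}.

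The difficulty is to prove the gap in the presence of attraction. Unfolding a hairpin by reflection destroys its contacts. A pointwise comparison of kernels, as in the continuous-time setting of \cite{Liu}, is not directly available, because edges are crossed an even number of times on the overhangs and an odd number of times in the middle. Our new ingredient is to \emph{add and remove one crossing on alternate edges}. This turns an overhang into a middle piece and preserves the local time of every interior site, hence the energy. There are two ways to do it, and up to a boundary factor, the original number of paths is the geometric mean of the two new numbers.

Section \ref{s2} deduces Theorems \ref{main} and \ref{infinite} from Proposition \ref{key}. The proposition is proven in Section \ref{s3}, which contains the spectral gap, and in Section \ref{s4}. Theorems \ref{long} and \ref{fold} are proven in Sections \ref{s5} and \ref{s6}. Section \ref{s7} contains a conjecture.

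\section{Proof of Theorems \ref{main} and \ref{infinite}, assuming Proposition \ref{key}}\label{s2}

We use a renewal argument, of the type which is classical for irreducible bridges and stretched polymers (see, e.g., \cite{IV}).

Suppose that $\omega$ traverses a gate $[x,x+R]$ between the times $t$ and $t+R$. Write $\ell_\omega=\ell_-+\ell_0+\ell_+$, where the three terms count the times before, in and after $[t,t+R]$. Then $\ell_-$ is supported in $(-\infty,x]$ and $\ell_+$ in $[x+R,\infty)$, so that
\begin{equation}\label{split}
H(\ell_\omega)=H(\ell_-+\ell_0)+H(\ell_0+\ell_+)-H(\ell_0).
\end{equation}
If the gates of $\omega$ are entered at the times $t_0<\dots<t_k$, the restrictions of $\omega$ to $[0,t_0+R]$, to the intervals $[t_{j-1},t_j+R]$ and to $[t_k,|\omega|]$ are, up to translation, a head, $k$ links and a tail. Conversely, any such pieces can be glued by identifying the last $R$ steps of each piece with the first $R$ steps of the next one. This creates no new gate, since any $R$ consecutive visited edges lie in the range of a single piece. The decomposition is therefore a bijection. By \eqref{split}, $w(\omega)$ is the product of the weights of the pieces, divided by $w_0^{k+1}$.

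By \eqref{norm}, $p(\pi)=z^{|\pi|-R}w(\pi)/w_0$ is a probability on links, whose expectation we denote by $\E$. Let $T+R$ be the length of a link and $D+R$ its endpoint, so that $1\le D\le T$. The straight link has $T=D=1$. The link made of $R+1$ steps to the right, one to the left and $R+1$ to the right has $D<T$. Since $\|\ell_\omega\|^2\ge|\omega|$, \eqref{gap} shows that $T$ has an exponential moment. Hence
\begin{equation}\label{const}
\theta:=\frac{\E[D]}{\E[T]}\in(0,1),\qquad
\sigma^2:=\frac{\E[(D-\theta T)^2]}{\E[T]}\in(0,\infty).
\end{equation}
For the same reason, the sequences
\[
\alpha_i=\sum_{\pi\ \mathrm{head},\ |\pi|=i}z^iw(\pi),\qquad
\alpha'_i=\sum_{\pi\ \mathrm{tail},\ |\pi|=i+R}z^i\,\frac{w(\pi)}{w_0}
\]
decay exponentially. Their sums $\bar\alpha$ and $\bar\alpha'$ are positive.

Let $U_k$ be the probability that a renewal process starting at $0$, with increments distributed as $T$, visits $k$. As $T$ is aperiodic and has an exponential moment, Kendall's renewal theorem \cite{Ke} gives $U_k=1/\E[T]+O(e^{-ck})$. Thus $\Gamma=U*\alpha'$ satisfies $\Gamma_k=\bar\alpha'/\E[T]+O(e^{-ck})$. Using the reflection symmetry, and \eqref{gap} for the paths without gates, we obtain
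\begin{equation}\label{Z}
z^nZ_n=2(\alpha*\Gamma)_n+O(e^{-\eta n})=\frac{2\bar\alpha\bar\alpha'}{\E[T]}+O(e^{-cn}).
\end{equation}

We now construct $\Q$. Choose a head $\pi$ with probability $z^{|\pi|}w(\pi)/\bar\alpha$, glue to it an infinite sequence of independent links of law $p$, and multiply the path by an independent uniform sign.

Call \emph{chain} a head followed by finitely many links (possibly none), or the mirror image of such a path. For a chain $\xi$ with $|\xi|\le n$, the probability that the decomposition of $X$ begins with the pieces of $\xi$ equals
\[
\frac{z^{|\xi|}w(\xi)}{2\bar\alpha}\quad\text{under }\Q,\qquad
\frac{z^{|\xi|}w(\xi)\,\Gamma_{n-|\xi|}}{z^nZ_n}\quad\text{under }\Q_n .
\]
By \eqref{Z}, the second quantity is the first one times $1+O(e^{-c(n-|\xi|)})$. Let $\xi_s$ be the shortest initial chain of $X$ of length at least $s$. According to whether its last piece is the head or a link,
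\[
\Q(|\xi_s|>s+k)\le\sum_{i>k}\frac{\alpha_i}{\bar\alpha}+\sum_{i\ge1}p(T>k+i)\le Ce^{-ck}.
\]
An event $\Lambda\in\mathcal F_s$ is determined by $\xi_s$. Summing over the values of $\xi_s$ which realize $\Lambda$ and have length at most $(n+s)/2$, we get $\Q_n(\Lambda)\ge\Q(\Lambda)-Ce^{-c(n-s)}$. The same bound for the complement of $\Lambda$ gives the inequality of Theorem \ref{infinite}.

Under $\Q$, let $(T_j,D_j)$ be the variables attached to the $j$th link, and let $J_k$ be the number of links completed at time $k$. Almost surely, $J_k/k\to1/\E[T]$ and $\max_{j\le n}T_j=O(\log n)$. Hence, uniformly in $k\le n$,
\[
|X_k|-\theta k=\sum_{j\le J_k}(D_j-\theta T_j)+O(\log n).
\]
The summands are i.i.d.\ and centered, and the sign of $X$ is constant after the head. The strong law of large numbers and Donsker's theorem complete the proof of Theorem \ref{infinite}. Taking $s=n-\lfloor n^{1/4}\rfloor$ transfers the convergence of \eqref{clt} to $\Q_n$.

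It remains to prove analyticity. Let $V'$ be an even complex potential supported in $(-R,R)$; the proof of Proposition \ref{key} allows $R$ to be as large as we wish. Replacing $V$ by $V'$ changes $H(f)$ by at most $\|V'-V\|_1\|f\|^2$. Therefore, for $(z',V')$ near $(z,V)$, the series \eqref{gap} converges absolutely and uniformly with $\eta/2$ in place of $\eta$. The series in \eqref{norm} is thus holomorphic there, also after insertion of a polynomial in $T$ and $D$. Its derivative in $z$ is positive at $(z,V)$, so the implicit function theorem gives an analytic solution $z(V')$ of \eqref{norm}. For real $V'$, the arguments above apply to $(z(V'),V')$, and \eqref{const} shows that $\theta$ and $\sigma$ are analytic. \qed

\section{Proof of Proposition \ref{key} (first part)}\label{s3}

In this section, we define the transfer matrices and compare their spectral radii. We first write the energy as a sum of coercive local terms. We use the notation $\N=\{0,1,\dots\}$ and $\N^*=\N\setminus\{0\}$.

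\begin{lemma}\label{local}
Let $\kappa>0$. There is $K_0>0$ such that, if $f=\bar u+q$ with $u\ge0$ and $u,q$ finitely supported,
\begin{equation}\label{coer}
H(f)\ge\tfrac\kappa2\|f\|^2-K_0\|q\|^2 .
\end{equation}
If moreover $V$ has finite support, then for all large $R$ there is $\Phi:\N^R\to\mathbb R$ such that $\Phi(0)=0$, $\Phi(v)\ge c\|v\|^2-C$ and, for every path $\omega$,
\[
H(\ell_\omega)=\sum_{x\in\Z}\Phi\bigl(\ell_\omega(x-R+1),\dots,\ell_\omega(x)\bigr).
\]
\end{lemma}

\begin{proof}
The quadratic form $H-\kappa\|\cdot\|^2$ is bounded on $\ell^2$ and nonnegative at $f-q$. Its value at $f$ is therefore at least $-C\|f\|\|q\|-C\|q\|^2$, which gives \eqref{coer}.

If $v=(v_1,\dots,v_R)$ occurs as the vector of local times of some path on $R$ consecutive sites, set
\[
\Phi(v)=\sum_{i,j=1}^R\frac{V(i-j)}{R-|i-j|}\,v_iv_j
+\frac{K_0}R\Bigl(v_1^2+v_R^2-\frac2R\|v\|^2\Bigr).
\]
Otherwise, set $\Phi(v)=\|v\|^2$. When we sum over all windows of $R$ sites, the first term gives $H(\ell_\omega)$ and the second gives zero.

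Let $f$ be equal to $\ell_\omega$ on a window and to zero elsewhere, and let $v$ be its vector of values. Let $u$ be the restriction of $u_\omega$ to the edges with both ends in the window. By \eqref{edges}, $q=f-\bar u$ satisfies $\|q\|^2\le v_1^2+v_R^2+1$. Hence, for large $R$ and with $C$ independent of $R$,
\[
R\,\Phi(v)\ge H(f)+K_0(v_1^2+v_R^2)-\frac CR\|v\|^2\ge\Bigl(\frac\kappa2-\frac CR\Bigr)\|v\|^2-K_0 .\qedhere
\]
\end{proof}

We next recall Knight's discrete version of the Ray--Knight theorem \cite{Kn}, in its counting form. Consider a path with endpoint $b\ge0$ and range $[-a,b+a']$, and let $m(x)$ be its number of steps from $x+1$ to $x$. Then $m\ge1$ on $[-a,-1]\cup[b,b+a'-1]$, $m=0$ outside $[-a,b+a'-1]$, and the local times are
\begin{equation}\label{lt}
\ell(x)=m(x-1)+m(x)+\one_{0\le x\le b}.
\end{equation}
Conversely, for any $m:\Z\to\N$ satisfying these two support conditions, the number of corresponding paths is $\prod_xN_x$, where $N_x=1$ if $\ell(x)=0$, and otherwise
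\begin{equation}\label{knight}
N_x=\binom{\ell(x)-1}{m(x)}\quad(x\ge0),\qquad
N_x=\binom{\ell(x)-1}{m(x-1)}\quad(x<0).
\end{equation}
Indeed, the departures from each site can be ordered freely, except that the last departure from $x\ne b$ must point toward $b$.

Fix $R$ and $\Phi$ as in Lemma \ref{local}. For $z>0$, we define three matrices indexed by $\N^R$. Given $m_0,\dots,m_R\in\N$, let $s=(m_0,\dots,m_{R-1})$ and $s'=(m_1,\dots,m_R)$; we call $s'$ a \emph{successor} of $s$. With $v_i=m_{i-1}+m_i+1$, we set
\[
A(s,s')=z^{v_R}\binom{v_R-1}{m_R}e^{-\Phi(v)}.
\]
If all the $m_i$ are positive, we also set, now with $v_i=m_{i-1}+m_i$,
\[
B_+(s,s')=z^{v_R}\binom{v_R-1}{m_R}e^{-\Phi(v)},\qquad
B_-(s,s')=z^{v_R}\binom{v_R-1}{m_{R-1}}e^{-\Phi(v)}.
\]
All other entries are zero. Finally, $A_0$ is obtained from $A$ by setting to zero the row and the column of the state $0=(0,\dots,0)$.

The entries are bounded by $C\exp(-c\sum_im_i^2)$, locally uniformly in $z$. So these matrices are Hilbert--Schmidt operators on $\ell^2(\N^R)$, which depend continuously on $z$. We use two classical facts on the spectral radius $\rho$. First, it is norm-continuous on compact operators \cite{Ne}. Second, if a compact matrix $M$ has nonnegative entries and $\rho(M)>0$, then $M$ and its transpose have nonnegative eigenvectors for the eigenvalue $\rho(M)$ \cite{KR}. The second fact implies the following criterion:
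\begin{equation}\label{crit}
\text{if $g\in\ell^2$, $g>0$ and $Mg<g$ at every index, then $\rho(M)<1$.}
\end{equation}
To see this, take the scalar product with the eigenvector of the transpose.

One has $\rho(A)\to0$ as $z\to0$, and $\rho(A)\ge A(0,0)\to\infty$ as $z\to\infty$. \emph{From now on, we fix $z$ such that $\rho(A)=1$.} Let $h\ge0$ be an eigenvector with $Ah=h$. All the entries of $A^R$ are positive, so $h>0$. The equation $Ah=h$ also gives $h(s)\le Ce^{-c\|s\|^2}$.

\begin{lemma}\label{spec}
The spectral radii of $A_0$, $B_+$ and $B_-$ are strictly smaller than one.
\end{lemma}

\begin{proof}
Since $A^R(s,0)>0$ for all $s$, we have $A_0^Rh<h$, and \eqref{crit} applies to $A_0^R$.

Let $\mathbf e=(1,0,1,0,\dots)$ and $\mathbf e'=(0,1,0,1,\dots)$ in $\N^R$. Take $m_0,\dots,m_R\ge1$, and define $s,s'$ as above. Subtracting one from the $m_i$ of even index gives the transition from $s-\mathbf e$ to $s'-\mathbf e'$. Subtracting one from those of odd index gives the transition from $s-\mathbf e'$ to $s'-\mathbf e$. In both cases, the vector $v$ in the definition of $A$ is $(m_{i-1}+m_i)_{1\le i\le R}$, which is the vector in the definition of $B_\pm(s,s')$. The two binomial coefficients are, in some order,
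\begin{equation}\label{binom}
\binom{v_R-1}{m_R}\quad\text{and}\quad
\binom{v_R-1}{m_R-1}=\binom{v_R-1}{m_{R-1}}=\frac{m_R}{m_{R-1}}\binom{v_R-1}{m_R}.
\end{equation}
This yields the identity
\begin{equation}\label{gm}
B_\pm(s,s')=\Bigl(\frac{m_{R-1}}{m_R}\Bigr)^{\pm1/2}
\sqrt{A(s-\mathbf e,s'-\mathbf e')\,A(s-\mathbf e',s'-\mathbf e)} .
\end{equation}
For $s\in(\N^*)^R$ with last coordinate $k$, set
\[
g_\pm(s)=k^{\pm1/2}\sqrt{h(s-\mathbf e)\,h(s-\mathbf e')}.
\]
These functions are positive and square-summable. By \eqref{gm} and the Cauchy--Schwarz inequality,
\begin{align*}
(B_\pm g_\pm)(s)\le m_{R-1}^{\pm1/2}
&\Bigl(\sum_{m_R\ge1}A(s-\mathbf e,s'-\mathbf e')\,h(s'-\mathbf e')\Bigr)^{1/2}\\
\times&\Bigl(\sum_{m_R\ge1}A(s-\mathbf e',s'-\mathbf e)\,h(s'-\mathbf e)\Bigr)^{1/2}.
\end{align*}
Since $Ah=h$, the two sums are at most $h(s-\mathbf e)$ and $h(s-\mathbf e')$ respectively. One of these inequalities is strict. Indeed, one of $\mathbf e,\mathbf e'$ has last coordinate zero, and the sum in which it is subtracted from $s'$ omits the successor ending with zero, whose contribution is positive. Thus $B_\pm g_\pm<g_\pm$ on $(\N^*)^R$. As $B_\pm$ vanishes outside this index set, \eqref{crit} concludes the proof.
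\end{proof}

\begin{remark}
The identity \eqref{gm} holds for every function $\Phi$. This is why no sign or smallness condition on the attraction is needed.
\end{remark}

\section{Proof of Proposition \ref{key} (second part)}\label{s4}

Given $(b,m)$ as in \eqref{lt}, set
\[
s_x=(m(x-R+1),\dots,m(x)),\qquad
\phi_x=z^{\ell(x)}N_x\,e^{-\Phi(\ell(x-R+1),\dots,\ell(x))}.
\]
By Lemma \ref{local} and Knight's formula, the sum of $z^{|\omega|+1}w(\omega)$ over the corresponding paths is
\begin{equation}\label{prod}
\prod_{x=-a}^{b+a'+R-1}\phi_x .
\end{equation}
Moreover, $s_{-a-1}=s_{b+a'+R-1}=0$, and
\begin{equation}\label{zones}
\phi_x=\begin{cases}
B_-(s_{x-1},s_x)&\text{if }-a+R\le x\le-1,\\
A(s_{x-1},s_x)&\text{if }R\le x\le b-1,\\
B_+(s_{x-1},s_x)&\text{if }b+R\le x\le b+a'-1.
\end{cases}
\end{equation}
The gates correspond to the indices $x\in[R-1,b-1]$ such that $s_x=0$.

Let us prove \eqref{norm}. A path is a link with endpoint $b=d+R$ if and only if $a=a'=0$, $s_{R-1}=s_{b-1}=0$ and $s_x\ne0$ in between. In this case, the factors $\phi_x$ with $x<R$ or $x\ge b$ are those of the straight path of length $R$, and their product is $z^{R+1}w_0$. The contribution of these links to \eqref{norm} is therefore
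\[
f_d=\sum_{r_1,\dots,r_{d-1}\in\N^R\setminus\{0\}}A(0,r_1)A(r_1,r_2)\cdots A(r_{d-1},0).
\]
Iterating $h=Ah$ gives, for all $k\ge1$,
\[
h(0)=h(0)\sum_{d=1}^kf_d+\sum_{r\ne0}A(0,r)\,(A_0^{k-1}h)(r).
\]
The last sum tends to zero by Lemma \ref{spec}. Hence $\sum_df_d=1$.

To prove \eqref{gap}, we replace $\Phi(v)$ by $\Phi(v)-\eta\|v\|^2/R$ in $\phi_x$ and in the matrices, without changing $z$. This multiplies \eqref{prod} by $e^{\eta\|\ell\|^2}$. As $\eta\to0$, the new matrices converge to the old ones in Hilbert--Schmidt norm. By Lemma \ref{spec}, we can thus fix a small $\eta>0$ and $\vartheta<1$ such that the $k$th powers of the new $A_0$, $B_+$ and $B_-$ have norm at most $C\vartheta^k$.

Fix $a,b,a'$ and the positions of the gates, of which there are at most two. At most $4R$ factors of \eqref{prod} are not covered by \eqref{zones}, and at most four factors in the middle line of \eqref{zones} involve the state $0$. By \eqref{lt} and the coercivity of $\Phi$, each of these exceptional factors is bounded by
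\[
\mathcal E(s_{x-1},s_x):=C\exp\Bigl(-c\sum_{y=x-R}^xm(y)^2\Bigr).
\]
Extended by zero, $\mathcal E$ is a Hilbert--Schmidt matrix. The sum of \eqref{prod} over $m$ is then at most the $(0,0)$ entry of a product of $a+b+a'+R$ matrices. At most $4R+4$ of them are equal to $\mathcal E$, and the others form a bounded number of powers of $A_0$, $B_+$ or $B_-$. This entry is at most $C\vartheta^{a+b+a'}$. There are at most $(b+1)^2$ choices for the gates, so the sum in \eqref{gap} is bounded by
\[
C\sum_{a,b,a'\ge0}(b+1)^2\,\vartheta^{a+b+a'}<\infty .
\]
This proves Proposition \ref{key}, and with it Theorems \ref{main} and \ref{infinite}. \qed

\section{Proof of Theorem \ref{long}}\label{s5}

Assume first that $\kappa>0$. The matrices above are no longer available, so we apply the alternating transformation directly to a whole overhang.

The straight path gives $Z_n\ge e^{-\|V\|_1(n+1)}$. By \eqref{edges} and \eqref{coer}, there is $M$ such that $\Q_n(\|\ell_X\|^2>Mn)\le e^{-n}$ for all $n\ge1$. Outside this event, $\Delta_n+1\ge n/M$ by the Cauchy--Schwarz inequality. Hence the second assertion of (i) follows from the first.

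For given $n$, we call a path of any length \emph{tame} if $\|\ell_\omega\|^2\le2Mn$.

\begin{lemma}\label{length}
Uniformly in $0\le j\le n$, the total weight of the tame paths of length $n-j$ is at most $e^{Cj+o(n)}Z_n$.
\end{lemma}

\begin{proof}
At the first visit of the path to its maximum $y$, insert a straight excursion to $y+\lfloor j/2\rfloor$ and back. The local time $\ell$ increases by a function $d\le2$, supported in $[y,\infty)$ and of mass at most $j$. With $\tau_k=\sum_{x\ge k}|V(x)|$,
\[
H(\ell+d)-H(\ell)\le2\|V\|_1j+4\sum_{k=0}^n\ell(y-k)\tau_k
\le Cj+4\sqrt{2Mn}\Bigl(\sum_{k=0}^n\tau_k^2\Bigr)^{1/2}.
\]
The last term is $o(n)$, since $\tau_k\to0$. If $j$ is odd, we also append one step to the right, which changes $H$ by $O(\sqrt n)$. The resulting path has length $n$, and together with the time of insertion it determines the original one.
\end{proof}

By reflection, we may restrict to endpoints $b\ge0$, for which $\Delta_n-b=a+a'$. The map $(\omega_i)\mapsto(b-\omega_{n-i})$ preserves the weight and exchanges $a$ and $a'$. After halving $\eps$, it is thus enough to prove the following. Fix $b\ge0$ and $b'\ge b+\eps n$, and let $\Sigma$ be the total weight of the paths of length $n$ with endpoint $b$, maximum $b'$ and $\|\ell\|^2\le Mn$. Then $\Sigma/Z_n$ decays exponentially, uniformly in $b$ and $b'$.

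\medskip\noindent\emph{Step 1: unfolding.}
Write $W(b,m)=e^{-H(\ell)}\prod_xN_x$. Let $P_0$ and $P_1$ be the sets of even and of odd integers in $[b,b'-1]$. For $m$ contributing to $\Sigma$ and $i\in\{0,1\}$, let $m^i=m-\one_{P_i}$. The pair $(b',m^i)$ describes paths ending at $b'$. By \eqref{lt}, their local times are those of $(b,m)$, except for a possible decrease by one at $b$ and a possible increase by one at $b'$. So, for large $n$, these paths are tame, their length is in $\{n-1,n,n+1\}$, and $H$ has changed by $O(\sqrt n)$.

Let $N^i_x$ be the coefficients \eqref{knight} of $(b',m^i)$. As in \eqref{binom},
\[
N_x^2=\frac{m(x-1)}{m(x)}\,N_x^0N_x^1\qquad(b<x<b'),
\]
and the product of these ratios is $m(b)/m(b'-1)\le n$. Moreover, $N_b\le nN^i_b$, and the other coefficients are unchanged. Hence
\[
W(b,m)\le e^{O(\sqrt n)}\sqrt{W(b',m^0)\,W(b',m^1)}\le e^{O(\sqrt n)}\bigl(W(b',m^0)+W(b',m^1)\bigr).
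\]
The maps $m\mapsto m^i$ are injective, and $m^{1-i}\ge1$ on $P_i$. We deduce that
\begin{equation}\label{unf}
\Sigma\le e^{O(\sqrt n)}(\Sigma_0+\Sigma_1),
\end{equation}
where $\Sigma_i$ is the total weight of the tame paths with endpoint $b'$, length in $\{n-1,n,n+1\}$ and $m\ge1$ on $P_i$.

\medskip\noindent\emph{Step 2: the constraint $m\ge1$ on $P_i$ is exponentially unlikely.}
Let $(b',m)$ contribute to $\Sigma_i$, and let $F=\ell+|V|*\ell$, so that $\|F\|_1\le Cn$. For large $n$, $|P_i|\ge\eps n/3$. Hence there is an integer $L=L(V,\eps)$ such that at least $\eps n/4$ points $x\in P_i$ satisfy $F(x)+F(x+1)\le L$. For a small $\delta>0$, choose a set $J$ of $j=\lfloor\delta n\rfloor$ such points. This can be done in at least $(\eps/4\delta)^j$ ways. Let $m^J$ be equal to zero on $J$ and to $m$ elsewhere. Since $J\subset[0,b'-1]$, the pair $(b',m^J)$ again describes paths.

The local time has decreased by a function $d$ which is supported on $2j$ sites, where $1\le d\le L$ and $F\le L$. The new paths are therefore tame, with length between $n-1-2Lj$ and $n$. Moreover,
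\[
H(\ell-d)-H(\ell)\le2\sum_xd(x)F(x)+\|V\|_1\|d\|^2\le(4+2\|V\|_1)L^2j .
\]
Only $2j$ coefficients $N_x$ are modified, and each of them was at most $2^L$. Thus $W(b',m)\le e^{C_1j}W(b',m^J)$, with $C_1$ independent of $\delta$.

The set $J$ is the set of zeros of $m^J$ in $P_i$, so each $m^J$ comes from at most $L^j$ pairs $(m,J)$. Summing over these pairs and using Lemma \ref{length} for each possible length, we obtain
\[
(\eps/4\delta)^j\,\Sigma_i\le e^{C_2j+o(n)}Z_n,
\]
with $C_2$ independent of $\delta$. For $\delta$ small enough, $\Sigma_i\le e^{-\delta n+o(n)}Z_n$. Together with \eqref{unf}, this proves (i).

\medskip
Assume now that $\kappa<0$. Then $\mu=-\inf\{H(\bar u):u\ge0,\ \|u\|_1=1\}$ is positive and finite. Take such a function $u$, translated so that its support lies in some $[0,k-1]$. Choose $b\in\{k,k+1\}$ with the parity of $n$, and $m=nu/2+O(1)$ supported in $[0,k-1]$ with $\sum_xm(x)=(n-b)/2$. The corresponding paths have length $n$ and energy $n^2H(\bar u)+O(n)$. Hence $\liminf n^{-2}\log Z_n\ge\mu$.

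If $\Delta_n\ge\eps n$, the function $u=u_\omega-\one_{u_\omega>0}$ has mass at most $(1-\eps)n$, and $0\le\ell_\omega-\bar u\le2$. Therefore
\[
H(\ell_\omega)\ge H(\bar u)-Cn\ge-\mu(1-\eps)^2n^2-Cn .
\]
There are only $2^n$ paths, so (ii) follows. \qed

\section{Proof of Theorem \ref{fold}}\label{s6}

In this section, paths have steps $\pm1,\pm2$ and are considered up to translation. Up to a factor which depends only on the length, their weight is
\[
w(\omega)=t^{S}e^{-(\beta-\gamma)I-\gamma G/2},
\]
where $S$ is the number of unit steps, $I=\sum_x\ell(x)(\ell(x)-1)$ and $G=\sum_x(\ell(x+1)-\ell(x))^2\ge2$. We define $Z_n$ with these weights. Call a site $x$ \emph{regular} if it is visited exactly once, and the previous and next positions are $x-2$ and $x+2$ in some order. A \emph{joint} is a pair $\{x,x+1\}$ of regular sites.

We first bound the weight of a path of length $k$ without joints. A time $i$ spent at an irregular site is $0$ or $k$, or is adjacent to a unit step, or is spent at a multiple point, or satisfies $\omega_{i-1}=\omega_{i+1}$. The number $Y$ of such times is thus at most $2+2S+2I$. The right neighbor of a regular site is either visited and irregular, or unvisited, so there are at most $Y+G$ regular sites. Hence $k\le2Y+G\le4(S+I+G)$ and $w(\omega)\le8^{-k}$. The paths of length $k$ without joints therefore have total weight at most $2^{-k}$.

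If $\{x,x+1\}$ is a joint, exactly two steps connect $(-\infty,x+1]$ to its complement. So both ends of the path are to the right of the joint, or both are to its left. In the first case we speak of a \emph{left joint}. The part of the path in $(-\infty,x+1]$ is then a single subpath, whose ends are $x$ and $x+1$ and whose other points are smaller than $x$. We call any unoriented path of this form a \emph{left cap}. Right joints and right caps are defined symmetrically. The unit step is the \emph{trivial} cap, and its weight is $w_1=te^{-\gamma}$.

Given $\omega$, replace by unit steps the cap $\lambda$ at its rightmost left joint and the cap $\lambda'$ at its leftmost right joint. If there is no joint on one side, we do nothing there and take the cap to be trivial. The resulting path $\omega^\circ$ has no joint and has the same ends as $\omega$. The triple $(\omega^\circ,\lambda,\lambda')$ determines $\omega$, and by comparing $S$, $I$ and $G$,
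\begin{equation}\label{caps}
w(\omega)=w(\omega^\circ)\,\frac{w(\lambda)w(\lambda')}{w_1^2},\qquad
|\omega|=|\omega^\circ|+|\lambda|+|\lambda'|-2 .
\end{equation}
Let $\Xi_j$ be the sum of $w(\lambda)w(\lambda')/w_1^2$ over the pairs of caps with $|\lambda|+|\lambda'|=j+2$. The paths of length $n$ with $|\omega^\circ|=k$ have total weight at most $2^{-k}\Xi_{n-k}$.

For $3\le k\le n$, consider the cycle on $\{0,\dots,k\}$ formed by all the steps $\{y,y+2\}$ and the two steps $\{0,1\}$ and $\{k-1,k\}$. Delete one long step and fix an orientation. We get a path of length $k$ and weight $t^2e^{-\gamma}$. Substituting arbitrary caps for its two unit steps gives distinct paths, for which \eqref{caps} again holds. Hence $Z_n\ge t^2e^{-\gamma}\,\Xi_{n-k}$, and
\[
\Q_n(|X^\circ|=k)\le t^{-2}e^{\gamma}\,2^{-k}\qquad(k\ge3).
\]
Since $|X_n|$ is at most twice the length of $X^\circ$, the bound on the endpoint follows.

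Finally, the case $k=n$ gives $Z_n\ge t^2e^{-\gamma}$, so $\Q_n(I>n)\le C4^n8^{-4n}$. If $I\le n$, the path visits at least $(n+1)^2/(2n+1)\ge n/2$ sites, by the Cauchy--Schwarz inequality. \qed

\section{A conjecture about the speed near the transition}\label{s7}

Together with \cite{HK,HKK}, Theorem \ref{main} completes the phase diagram of the model \eqref{model}: the free energy and the speed are analytic for $0\le\gamma<\beta$, so no transition precedes the collapse. It is natural to ask how the speed behaves when $\eps=\beta-\gamma$ tends to zero.

We only have a heuristic answer. The gradient term in \eqref{model} forces the local times to be almost constant. A constant profile of large height $l$ has energy $\eps l$ per step and, by \eqref{knight}, an entropy cost close to $(\log l)/2l$ per step. Minimizing the sum of these two terms and taking $\theta=1/l$ suggests the following.

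\begin{conjecture}
For fixed $\gamma>0$ and $\beta=\gamma+\eps$, one has $\theta\sim2\sqrt{\eps/\log(1/\eps)}$ as $\eps\downarrow0$.
\end{conjecture}

\end{document}
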